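\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\newcommand{\cwF}{$\text{cw}_{\text F}$}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal F}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Singular Sets of Dendritations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
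We show that the stable and unstable dendritations of a \cwF-expansive homeomorphism of a closed surface are a pair of transverse foliations on an open and dense set, and that their generic leaves are lines. If the non-wandering set has interior points, the remaining singular set is totally disconnected, although it can be infinite. Under the same recurrence hypothesis, every cw-expansive surface homeomorphism is expansive or has arbitrarily small horseshoes. In that case $N$-expansivity implies expansivity for every $N$.
\end{abstract}

\section{Introduction}

In this paper we ask how far the stable and unstable sets of a continuum-wise expansive surface homeomorphism can be from a pair of transverse foliations. Let $f$ be a homeomorphism of a closed connected surface $S$. Following Kato \cite{Ka93}, $f$ is \emph{cw-expansive} if there is $c>0$ such that every continuum with more than one point has an iterate of diameter greater than $c$. A continuum $K$ is \emph{$\epsilon$-stable} if $\diam f^n(K)\leq\epsilon$ for all $n\geq0$, and \emph{stable} if $\diam f^n(K)\to0$ as $n\to+\infty$. The \emph{unstable} notions refer to $f^{-1}$. Artigue \cite{Ar} calls $f$ \emph{\cwF-expansive} if, for some $\epsilon>0$, every $\epsilon$-stable continuum meets every $\epsilon$-unstable continuum in a finite set. If these intersections have at most one point, $f$ is \emph{cw1-expansive}.

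Hiraide and Lewowicz \cite{Hi,L} proved that expansive surface homeomorphisms are conjugate to pseudo-Anosov maps without 1-prongs (we count Anosov maps of the torus among these). Artigue showed that cw1-expansivity implies expansivity on surfaces \cite[Theorem 6.8.5]{Ar}. For \cwF-expansivity he proved \cite[Theorem 6.7.1]{Ar} that stable and unstable continua form \emph{dendritations}, generalized foliations whose plaques are dendrites. He also proved that generic leaves are non-compact one-dimensional manifolds, and that the leaves are topologically transverse at a dense set of points. His theorem does not provide any foliated chart, and it does not decide whether a generic leaf is a line or a half-line, see \cite[Remark 6.2.11]{Ar}.

Our main result, Theorem \ref{thmMain}, settles both points with no additional hypothesis: \emph{a \cwF-expansive surface homeomorphism has local product structure on an open and dense set, and its generic leaves are lines}. We call the complement of this open set the \emph{singular set}. For expansive homeomorphisms of higher dimensional manifolds, a similar conclusion was obtained in \cite{ABP} from the density of topologically hyperbolic periodic points. Here we assume no recurrence.

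More is true if the non-wandering set $\Omega(f)$ has interior points. In Theorem \ref{thmRec} we prove that then \emph{the singular set is totally disconnected, $f$ is transitive and its periodic points are dense}. The closest earlier results \cite{ACS,ACOS} assume that small stable and unstable continua through any two nearby points meet. With that hypothesis, Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS} recently proved that a \cwF-expansive map is pseudo-Anosov and all its singularities are 1-prongs. It is natural to hope that $\Omega(f)=S$ alone makes the singular set finite, so that $f$ would be pseudo-Anosov with 1-prongs allowed. Theorem \ref{thmExa} shows that this is false.

We then remove the finiteness of intersections. In Theorem \ref{thmDich} we prove that \emph{a cw-expansive surface homeomorphism whose non-wandering set has interior points is expansive or has arbitrarily small horseshoes}. Consequently, for surface homeomorphisms with $\interior\Omega(f)\neq\emptyset$, expansivity is equivalent to $N$-expansivity for any $N$, and even to countable expansivity (Corollary \ref{corEquiv}). For $N=2$ and $\Omega(f)=S$ this is due to Artigue, Pacifico and Vieitez \cite{APV}, and it is part of \cite[Corollary 6.8.6]{Ar}. For maps with the shadowing property and $\Omega(f)=S$ it is due to Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV2}, and the alternative between expansivity and small horseshoes comes from their work \cite{ACCV1}. We use no form of shadowing.

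The paper is organized as follows. In \S\ref{secTools} we consider the smallest compact invariant sets containing an unstable continuum. We give a criterion for such a set to meet a \emph{box}, an open set in which the stable plaques form a one-parameter family. In \S\ref{secCwF} we show that \cwF-expansivity produces boxes and we study the singular set. In \S\ref{secHorse} we show that the absence of small horseshoes also produces boxes, and we obtain expansivity. At the end of that section we show that cw1-expansivity does not imply expansivity on Peano continua, which answers \cite[Problem 5.3.1]{Ar}.

\section{Plaques, minimal sets and boxes}
\label{secTools}

In this section $f$ is a cw-expansive homeomorphism of $S$, and $S$ has a Riemannian metric. Every statement has a symmetric version for $f^{-1}$. A continuum is \emph{trivial} if it is a point. Discs are closed topological discs, and limits of compact sets are taken in the Hausdorff metric.

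\subsection{Background on plaques}

A \emph{dendrite} is a locally connected continuum without simple closed curves. Its subcontinua are dendrites, and it is a finite union of arbitrarily small subcontinua. Two points $a,b$ of a dendrite are joined by a unique arc $[a,b]$. This arc depends continuously on $(a,b)$, and each of its interior points separates $a$ from $b$. See \cite[Chapter X]{Nadler}.

We use the following facts from \cite{Ka93,Ka2} and \cite[Proposition 2.3.1, Theorem 2.3.3, Lemma 5.1.5, Proposition 6.1.2]{Ar}. There are constants $c,\delta_0>0$, with $\delta_0$ less than the injectivity radius, with these properties.
\begin{enumerate}
\item[(P1)] A continuum whose iterates all have diameter at most $c$ is trivial. Stable continua of diameter at most $\delta_0$ are $c$-stable, and $\diam f^n(K)\to0$ uniformly over all $c$-stable continua $K$.
\item[(P2)] Every point lies in a stable continuum of diameter greater than $\delta_0$.
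\item[(P3)] Let $D$ be a \emph{small} disc, that is, $\diam D\leq\delta_0$. The \emph{plaque} $Q^s_D(x)$, defined as the union of the stable continua in $D$ through $x$, is a stable continuum meeting $\partial D$. The plaques form an upper semicontinuous decomposition of $D$, whose quotient $T_D$ is a dendrite.
\end{enumerate}
We write $\pi_D\colon D\to T_D$ for the quotient map and $Q^u_D$ for the unstable plaques. From (P1) we get:
\begin{enumerate}
\item[(P4)] If $C$ is a non-trivial unstable continuum, then $\diam f^n(C)>\delta_0$ for all large $n$. In particular $C$ is not stable.
\end{enumerate}
The \emph{stable leaf} $\W^s(x)$ is the union of the stable continua through $x$, and $\W^u(x)$ is defined likewise. By (P2) and (P4), unstable continua have empty interior. An unstable leaf is a countable union of such continua, so it is meagre.

The next lemma is also due to Kato \cite{Ka93}.

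\begin{lem}
\label{lemKato}
For each $\epsilon\in(0,c]$ there is $\delta\in(0,\delta_0]$ with the following property. If $K$ is a continuum and both $K$ and $f^n(K)$ have diameter at most $\delta$, then $\diam f^i(K)\leq\epsilon$ for $0\leq i\leq n$. In particular, if $\diam K\leq\delta$ and $K$ is not stable, then $\diam f^n(K)>\delta$ for all large $n$.
\end{lem}

\begin{proof}
Otherwise there are $K_j$ and $n_j$ with $\diam K_j\to0$ and $\diam f^{n_j}(K_j)\to0$ such that, after passing to subcontinua, $\max_{0\leq i\leq n_j}\diam f^i(K_j)=\epsilon$. If the maximum is attained at $i_j$, then $i_j$ and $n_j-i_j$ tend to infinity. A limit of $f^{i_j}(K_j)$ contradicts (P1).
\end{proof}

\subsection{Minimal sets}

Let $\K$ be the family of unstable continua of diameter $\delta_0$. It is compact by (P1). For $C\subset S$ let $\omega(C)=\bigcap_{N}\overline{\bigcup_{n\geq N}f^n(C)}$. If $C$ is a non-trivial unstable continuum, (P4) shows that every point of $\omega(C)$ lies on a member of $\K$ contained in $\omega(C)$.

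\begin{df}
A set $L$ is \emph{$u$-minimal} if it is minimal among the compact invariant sets that contain a non-trivial unstable continuum. The \emph{$s$-minimal} sets are defined with stable continua.
\end{df}

By Zorn's Lemma and the compactness of $\K$, every compact invariant set containing a non-trivial unstable continuum contains a $u$-minimal set. If $L$ is $u$-minimal, then $\omega(C)=L$ for every non-trivial unstable continuum $C\subset L$. Hence each point of $L$ lies on a member of $\K$ contained in $L$.

The following argument goes back to Ma\~n\'e \cite{Ma}.

\begin{lem}
\label{lemMane}
A compact invariant set that contains no $u$-minimal set and no $s$-minimal set is totally disconnected.
\end{lem}

\begin{proof}
Otherwise it contains non-trivial continua $C_j$ with $\diam C_j\to0$. They are not stable, so there is a first $n_j\geq0$ with $\diam f^{n_j}(C_j)>c$. Since $n_j\to\infty$, a limit of $f^{n_j-1}(C_j)$ is non-trivial and $c$-unstable, a contradiction.
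\end{proof}

\subsection{Windows and boxes}

\begin{df}
A \emph{box} is an open set $V$ with a continuous function $h\colon V\to\R$ such that:
\begin{enumerate}
\item $h$ is constant on every stable continuum contained in $V$,
\item each level set of $h$ is contained in a stable continuum.
\end{enumerate}
It is a \emph{box of} a $u$-minimal set $L$ if $V$ meets $L$ and the stable leaf of every point of $V$ meets $L$. Boxes of $s$-minimal sets are defined with $f^{-1}$.
\end{df}

Every arc $B\subset S$ is the segment $[-2,2]\times\{0\}$ in a suitable topological chart. If $\diam B<\delta_0$, a \emph{window along} $B$ is a small disc of the form $w=[-a,a]\times[-\eta,\eta]$ with $0<a<2$. Its \emph{lateral sides} are $\{\pm a\}\times[-\eta,\eta]$. An arc \emph{crosses} $w$ if it joins the two lateral sides and, except for its ends, lies in $\interior w$. Such an arc divides $w$ into a part above it and a part below it. It is close to $B$ if $a$ is close to $2$ and $\eta$ is small. We need two further observations.
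\begin{enumerate}
\item[(W1)] Let arc-connected continua $K_j$ converge to an arc $B$. Then every subarc of $B$ is a limit of arcs in $K_j$ whose ends converge to its ends. Also, given a window along $B$, the set $K_j$ contains an arc crossing it for large $j$. To see this, follow an arc of $K_j$ from near one end of $B$ to near the other.
\item[(W2)] If $B$ is unstable, the largest diameter of a stable continuum in $w$ tends to $0$ with $\eta$. Indeed, a limit of such continua is both stable and unstable.
\end{enumerate}

\begin{lem}
\label{lemBox}
Let $L$ be $u$-minimal. Let $\sigma_1\subset L$ and $\sigma_2$ be disjoint arcs crossing a window $w$, and let $R\subset w$ be the disc between them. Let $U$ be an open set that misses the lateral sides and contains $Q^s_w(y)$ for some $y\in L\cap\interior R$. If no stable continuum in $R\cap U$ meets $\sigma_1$ twice or meets $\sigma_2$ twice, then $L$ has a box.
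\end{lem}

\begin{proof}
Let $U'$ be the union of the stable plaques of $R$ contained in $U$. It is open in $R$ and contains $y$. We claim that each plaque $Q\subset U'$ meets $\sigma_1$.

By (P3), $Q$ meets $\partial R$, so we may assume that it contains an interior point $z$ of $\sigma_2$. Take a subarc $I\subset\sigma_2\cap U'$ with $z$ in its interior. The map $\pi_R$ is injective on $I$, so $\pi_R(z)$ separates the images of the ends of $I$ in $T_R$. The complementary arc of $I$ in $\partial R$ joins these ends, hence it meets $Q$. Since $Q$ misses the lateral sides and $Q\cap\sigma_2=\{z\}$, the claim follows.

For $x\in V=U'\cap\interior R$ let $h(x)$ be the unique point of $Q^s_R(x)\cap\sigma_1$. Upper semicontinuity makes $h$ continuous. Identifying $\sigma_1$ with an interval we obtain a box of $L$.
\end{proof}

An arc is \emph{$r$-straight} if it meets every stable continuum of diameter at most $r$ in at most one point.

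\begin{cor}
\label{corStraight}
Let $B$ be an unstable arc with $\diam B<\delta_0$ and let $r>0$. There is a neighborhood of $B$ in the Hausdorff metric with this property: if it contains three disjoint $r$-straight arcs of a $u$-minimal set $L$, then $L$ has a box.
\end{cor}

\begin{proof}
By (W2) there is a window $w$ along $B$ whose stable plaques have diameter at most $r$, and miss the lateral sides whenever they meet $\{0\}\times[-\eta,\eta]$. By (W1), three disjoint arcs near $B$ have subarcs crossing $w$. Apply Lemma \ref{lemBox} to the lowest and the highest of them, with $y$ a point of the middle one on $\{0\}\times[-\eta,\eta]$.
\end{proof}

\subsection{Non-wandering points}

\begin{prop}
\label{propRec}
Assume that every $u$-minimal set and every $s$-minimal set has a box, and that $\interior\Omega(f)\neq\emptyset$. Then $\Omega(f)=S$, the surface $S$ is $u$-minimal, and every nowhere dense compact invariant set is totally disconnected.
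\end{prop}

\begin{proof}
Put $G=\interior\Omega(f)$. By Baire's Theorem, forward recurrent points are dense in $G$. Let $L\subset\overline G$ be $u$-minimal and let $V$ be a box of $L$. Then $V\cap G\neq\emptyset$. A forward recurrent point whose stable leaf meets $L$ belongs to $L$, so $V\cap G\subset L$. Thus $L$ has interior points. The same is true of the $s$-minimal subsets of $\overline G$.

By Lemma \ref{lemMane}, every nowhere dense compact invariant subset of $\overline G$ is totally disconnected. Such a set does not separate $S$. Applying this to the boundary of $\overline G$ gives $\overline G=S$. Applying it to the boundary of a $u$-minimal set $L$ gives $L=S$.
\end{proof}

\section{Cw$_{\bf F}$-expansivity and product structure}
\label{secCwF}

In \S\ref{secFolds}--\S\ref{secSing} we assume that $f$ is \cwF-expansive. By \cite[Theorem 6.7.1, Proposition 6.2.2]{Ar}, all stable and unstable continua are dendrites. Covering them by finitely many small subcontinua, we see that every stable continuum meets every unstable continuum in a finite set.

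\subsection{Folds}
\label{secFolds}

A \emph{fold} of an unstable arc $\sigma$ is a disc $\Delta$ such that $\Delta\cap\sigma$ is an arc, the \emph{base}, and $\partial\Delta$ is the union of the base and a stable arc with the same ends. Folds are bi-asymptotic sectors in the sense of \cite{APV}.

Suppose that $\sigma$ crosses a window $w$. Then each fold in $\interior w$ lies above or below $\sigma$. A stable continuum in $\interior w$ that meets $\sigma$ twice contains an arc meeting $\sigma$ exactly at its ends, and this arc determines a fold in $\interior w$. Therefore:
\begin{enumerate}
\item[(F)] If no subarc of $\sigma$ is $r$-straight for any $r>0$, then every interior point of $\sigma$ is a limit of folds of $\sigma$ with diameters tending to $0$.
\end{enumerate}

The next lemma says that overlapping folds on opposite sides force a second intersection point, which survives perturbation.

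\begin{lem}
\label{lemOverlap}
Let $\sigma$ be an unstable arc crossing $w$. Let $\Delta_1,\Delta_2\subset\interior w$ be folds of $\sigma$ on opposite sides, with the base of $\Delta_1$ in the interior of the base of $\Delta_2$. Then there is a point $y$ in the base of $\Delta_1$ with the following property. If $K$ is an unstable continuum close to $\sigma$ and $z\in K$ is close to $y$, then $Q^s_w(z)$ meets $K$ at a point other than $z$.
\end{lem}

\begin{proof}
Let $A_1,A_2$ be the stable sides. Let $[p',q']\subset[p,q]$ be the bases, with $p,p',q',q$ in this order along $\sigma$. The plaques of $A_1$ and $A_2$ meet $\sigma$ in a finite set, so there is $y\in(p',q')$ whose plaque misses $A_1\cup A_2$. The Jordan curve
\[
 A_2\cup[p,p']\cup A_1\cup[q',q]
\]
bounds $\Delta_1\cup\Delta_2$, and so it surrounds $y$. By upper semicontinuity there is a neighborhood $N$ of $A_1\cup A_2$ that misses $Q^s_w(z)$ for all $z$ near $y$.

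By (W1), $K$ contains arcs $K_1,K_2$ close to $[p,p']$ and $[q',q]$, with ends close to the corresponding ends. Join them to $A_1$ and $A_2$ by short paths in $N$. The resulting closed curve lies in $\interior w$ and is homotopic to the Jordan curve above, away from a fixed neighborhood of $y$. Hence it separates $z$ from $\partial w$, and $Q^s_w(z)$ must meet it. The intersection lies in $K_1\cup K_2$, which does not contain $z$.
\end{proof}

\subsection{Existence of boxes}

The idea of the next proof is as follows. A category argument gives a region where opposite folds do not overlap. There, the small folds along the base of a fold $\Delta$ all lie in $\Delta$. A large iterate of $\Delta$ crosses the region many times, and its complement then contains a strip free of folds.

\begin{thm}
\label{thmBox}
If $f$ is \cwF-expansive, then every $u$-minimal set has a box.
\end{thm}

\begin{proof}
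Suppose that the $u$-minimal set $L$ has no box.

\step{Step 1. Let $C\subset L$ be an unstable arc, $O\subset L$ a non-empty relatively open set and $k\geq1$. For arbitrarily large $n$, there are $k$ points of $f^n(C)\cap O$ that divide $f^n(C)$ into $k+1$ arcs of diameter greater than $\delta_0$.}

Every $K\in\K$ contained in $L$ has a forward iterate meeting $O$. By compactness this happens within a bounded time $M$. Take $k(M+1)$ disjoint subarcs of the interior of $C$. For large $m$, the image of each one under $f^m$ contains a member of $\K$. Thus $k$ of them meet $O$ at the same time $n\in[m,m+M]$. If $m$ is large, (P4) shows that the complementary arcs in $C$ have diameter greater than $\delta_0$ at time $n$.

\step{Step 2. Generic leaves of $L$.}

An unstable continuum $P$ with $\diam P\leq\delta_0$ cannot contain a non-empty open subset of $L$. Otherwise, by Step 1 with $k=2$, the dendrite $P\cup f^n(C)$ would contain two different arcs with the same ends. Hence every unstable leaf meets $L$ in a meagre subset of $L$.

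Call an unstable leaf \emph{exceptional} if it contains an unstable triod, or an unstable arc in $L$ that is $r$-straight for some $r>0$. This property is invariant under $f$ and $f^{-1}$. Only countably many leaves contain triods, because a family of disjoint triods in the plane is countable \cite{Mo28}. Suppose that uncountably many leaves contain straight arcs in $L$. Then we can choose such arcs in uncountably many different leaves, with a common $r$ and with diameter less than $\delta_0$. By separability one of them is a limit of others, and Corollary \ref{corStraight} gives a box of $L$. So there are only countably many exceptional leaves, and they cover a meagre subset of $L$.

\step{Step 3. A recurrent family of arcs.}

Fix a small disc $D$ whose interior meets $L$. For $y\in L\cap D$ let $P(y)$ be the component of $Q^u_D(y)\cap L$ containing $y$. The map $P$ is upper semicontinuous, hence continuous at the points of a residual set \cite[pp.~70--71]{Kur}. Choose a point of continuity $x\in L\cap\interior D$ in a non-exceptional leaf. Then $P(x)$ is a non-trivial dendrite without triods, that is, an arc.

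Let $\A$ be the family of all subarcs of the arcs $f^m(P(x))$, $m\in\Z$. Its members lie in $L$ and in non-exceptional leaves. We claim:
\begin{enumerate}
\item[(R)] Given $B,C\in\A$, $k\geq1$ and a neighborhood of $B$, there are arbitrarily large $n$ such that $f^n(C)$ contains $k$ disjoint arcs in that neighborhood.
\end{enumerate}
Say $B\subset f^m(P(x))$. By continuity and (W1), there is a neighborhood $O$ of $x$ in $L$ such that $f^m(P(y))$ contains an arc as close to $B$ as required for every $y\in O$. Take $y_1,\dots,y_k\in f^n(C)\cap O$ from Step 1. The union of $f^n(C)$ and the sets $P(y_j)$ is a dendrite without triods, so it is an arc. Since $\diam P(y_j)\leq\delta_0$, the sets $P(y_j)$ are disjoint and contained in $f^n(C)$. Applying $f^m$ proves (R).

\step{Step 4. A window without overlapping folds.}

Let $X$ be the closure of
\[
 \{(\sigma,y):\sigma\in\A,\ \diam\sigma<\delta_0,\ y\in\sigma\}.
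\]
It is a compact space of pairs $(K,z)$, with $K$ an unstable continuum and $z\in K$. Let $F_r$ be the set of $(K,z)\in X$ such that no stable continuum of diameter at most $r$ contains $z$ and another point of $K$. A stable plaque meets $K$ in a finite set, so $X=\bigcup_mF_{1/m}$. By Baire's Theorem some $F_r$ is dense in a non-empty open set $\mathcal O\subset X$.

Take $(B,y_0)\in\mathcal O$ with $B\in\A$, $\diam B<\delta_0$ and $y_0$ interior to $B$. Choose the chart of $B$ with $y_0$ at the origin. Using (W2), choose an open set $U\ni y_0$ and a window $w$ along $B$ such that:
\begin{itemize}
\item $\diam w<\delta_0$, and stable continua in $w$ have diameter at most $r$,
\item $U$ misses the lateral sides and contains every stable plaque of $w$ that meets $\{0\}\times[-\eta,\eta]$,
\item $(\sigma,y)\in\mathcal O$ whenever $\sigma\in\A$ crosses $w$ and $y\in\sigma\cap U$.
\end{itemize}
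Then the following holds.
\begin{enumerate}
\item[$(*)$] Let $\sigma\in\A$ cross $w$, and let $y\in U$ be interior to the base of a fold $\Delta\subset\interior w$ of $\sigma$. Then all folds of $\sigma$ contained in a small enough neighborhood of $y$ lie on the same side as $\Delta$.
\end{enumerate}
Indeed, otherwise Lemma \ref{lemOverlap} would give a point of $\mathcal O$ with a neighborhood disjoint from $F_r$.

\step{Step 5. Iterating a fold.}

By (F), the arc $B\cap w$ has a fold $\Delta\subset U\cap\interior w$. Let $C\in\A$ be its base and $A$ its stable side. By (F) and $(*)$, every interior point of $C$ is a limit of arbitrarily small folds of $C$ \emph{contained in $\Delta$}. For each $n$, the arc $f^n(C)$ and the disc $f^n(\Delta)$ have the same property.

By (R) and (W1) we can choose $n$ so that the Jordan curve $\Gamma=\partial f^n(\Delta)$ contains as many disjoint arcs crossing $w$ as we wish, while $f^n(A)$ is too small to contain one. Consider all the subarcs of $\Gamma$ that cross $w$. They are finite in number and ordered by height. Two of them are disjoint unless they are consecutive and share an end. At most four of them meet $f^n(A)$, since each such arc contains an end of $f^n(A)$. So we may assume that five consecutive ones miss $f^n(A)$. These five belong to $\A$.

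Along each crossing arc, $f^n(\Delta)$ lies locally on one side, and these sides alternate. To see this, consider the open region of $w$ between two consecutive crossing arcs. Each component of $\Gamma$ in this region has both ends on the same lateral side, and only finitely many of these components exceed any given diameter. Thus each lateral side, together with the components attached to it, is a closed set, and these two closed sets are disjoint. Hence there is a path in the region from one crossing arc to the other that avoids $\Gamma$.

Therefore, among our five arcs there are $\sigma_1$ and $\sigma_2$, with $\sigma_2$ three places above $\sigma_1$, such that $f^n(\Delta)$ lies locally below $\sigma_1$ and locally above $\sigma_2$. Every interior point of $\sigma_1$ is then a limit of arbitrarily small folds below $\sigma_1$. By $(*)$, no fold in $\interior w$ above $\sigma_1$ has a base meeting $U$. Likewise, no fold in $\interior w$ below $\sigma_2$ has a base meeting $U$.

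Let $R$ be the disc between $\sigma_1$ and $\sigma_2$. We conclude that no stable continuum in $R\cap U$ meets $\sigma_1$ twice or meets $\sigma_2$ twice. An intermediate crossing arc gives a point $y\in L\cap\interior R$ on $\{0\}\times[-\eta,\eta]$. By Lemma \ref{lemBox}, $L$ has a box, which is a contradiction.
\end{proof}

\subsection{The singular set}
\label{secSing}

\begin{df}
We say that $f$ has \emph{local product structure} at $x$ if some open neighborhood $V$ of $x$ has coordinates $(-1,1)^2$ in which a continuum in $V$ is stable if and only if it lies in a vertical line, and unstable if and only if it lies in a horizontal line. The \emph{singular set} $\Sigma(f)$ consists of the points without local product structure.
\end{df}

The singular set is compact and invariant. We will use a theorem of Blokh, Oversteegen and Tymchatyn \cite{BOT}. If a continuous map $H$ from a disc to $\R^2$ has totally disconnected fibers, and the points $z$ with $H^{-1}(H(z))=\{z\}$ are dense, then $H$ embeds the interior of the disc.

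\begin{thm}
\label{thmMain}
If $f$ is a \cwF-expansive homeomorphism of a closed surface $S$, then:
\begin{enumerate}
\item $f$ has local product structure on an open and dense invariant set, that is, $\Sigma(f)$ is nowhere dense,
\item for $x$ in a residual subset of $S$, the leaves $\W^s(x)$ and $\W^u(x)$, with the plaque topology of \cite{Ar}, are homeomorphic to $\R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V^s$ be the union of all boxes. It is open and invariant. If $C$ is a non-trivial unstable continuum, then $\omega(C)$ contains a $u$-minimal set, so by Theorem \ref{thmBox}
\begin{equation}
\label{ecuOmega}
 \omega(C)\cap V^s\neq\emptyset.
\end{equation}
Thus $C$ meets $V^s$. Every non-empty open set contains such a $C$, so $V^s$ is dense. The same holds for $f^{-1}$.

Consequently, every non-empty open set contains a non-empty open set $V$ that is a box for both $f$ and $f^{-1}$, with functions $h^s$ and $h^u$. A fiber of $H=(h^s,h^u)\colon V\to\R^2$ lies in the intersection of a stable and an unstable continuum, so it is finite. By Baire's Theorem, for some $m$ the points that have no other point of their fiber within distance $1/m$ are dense in a disc. We may take this disc of diameter less than $1/m$. By \cite{BOT}, $H$ embeds its interior, and the image is open by invariance of domain. On the preimage of an open rectangle, $H$ gives a local product structure. This proves item 1.

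For item 2, let $E$ be the closed set of points that lie on a stable continuum of diameter at most $\delta_0$ meeting $S\setminus V^s$. Suppose that $E$ contains a non-trivial unstable continuum $C$. The stable continua shrink uniformly under iteration, so $\omega(C)\subset S\setminus V^s$, contrary to (\ref{ecuOmega}). Hence $E$ is nowhere dense. For $x$ outside the meagre set $\bigcup_nf^{-n}(E)$ we have $\W^s(x)\subset V^s$.

By \cite[Theorem 6.7.1]{Ar}, a generic leaf is a line or a half-line. Suppose that a half-line has its end $z$ in a box $(V,h)$. The level set of $h(z)$ lies in an arc with end $z$. This arc does not separate suitable small neighborhoods of $z$, so $h$ has a local extremum at $z$. A real function on a second countable space has only countably many local extreme values, and countably many boxes cover $V^s$. Thus only countably many leaves are half-lines with their end in $V^s$. Since leaves are meagre, a generic stable leaf is a line. The unstable case is symmetric.
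\end{proof}

\begin{thm}
\label{thmRec}
If $f$ is a \cwF-expansive homeomorphism of a closed connected surface and $\Omega(f)$ has interior points, then $\Sigma(f)$ is totally disconnected, $f$ is transitive, and its periodic points are dense.
\end{thm}

\begin{proof}
By Theorem \ref{thmBox} for $f$ and $f^{-1}$, Proposition \ref{propRec} applies. By Theorem \ref{thmMain}, $\Sigma(f)$ is nowhere dense, hence totally disconnected. Every non-empty open set contains an unstable continuum $C$ with $\omega(C)=S$, so $f$ is transitive.

Let $x\notin\Sigma(f)$ be forward recurrent. Take a closed square centered at $x$ in a product chart of diameter less than $\delta_0$. For large $n$, the images under $f^n$ of the vertical segments of the square are very small. Also, both halves of the horizontal segment through $x$ have images of diameter greater than $\delta_0$. Choose such an $n$ with $f^n(x)$ very close to $x$. Then a subsegment of the horizontal segment through $x$ is mapped onto the horizontal segment of the square through $f^n(x)$. Some point of this subsegment has its image on its own vertical segment. That vertical segment is mapped into itself, so it contains a periodic point. Such points $x$ are dense and the square is arbitrarily small, so the proof is complete.
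\end{proof}

\subsection{Infinitely many singular points}

The singular set in Theorem \ref{thmRec} need not be finite. Our example is a generalized pseudo-Anosov map of the kind introduced by de Carvalho and Hall \cite{CH}. The gluing is chosen so that every identification class is finite.

\begin{thm}
\label{thmExa}
There is a \cwF-expansive homeomorphism $f$ of the sphere with $\Omega(f)=S^2$ and $\Sigma(f)$ infinite. In particular, $f$ is not conjugate to a pseudo-Anosov map, even if 1-prongs are allowed.
\end{thm}

\begin{proof}
Let $R=[0,1]^2$. On the strip $[\frac i5,\frac{i+1}5]\times[0,1]$ define $F_i$ by
\begin{gather*}
F_0=(5x,\tfrac{1+y}5),\qquad F_1=(2-5x,\tfrac{1-y}5),\qquad F_2=(5x-2,\tfrac{2+y}5),\\
F_3=(4-5x,\tfrac{5-y}5),\qquad F_4=(5x-4,\tfrac{3+y}5).
\end{gather*}
The images are the five horizontal strips of $R$. In order for these maps, and their inverses, to agree on common edges, we identify
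\[
\begin{array}{ll}
(0,s)\sim(0,\frac35-s),\ s\in[0,\frac15], & (0,s)\sim(0,\frac85-s),\ s\in[\frac35,1],\\[2pt]
(1,s)\sim(1,\frac75-s),\ s\in[\frac25,\frac35], & (1,s)\sim(1,\frac25-s),\ s\in[0,\frac25],\\[2pt]
(s,0)\sim(\frac25-s,0),\ s\in[0,\frac25], & (s,1)\sim(\frac85-s,1),\ s\in[\frac35,1],\\[2pt]
(s,1)\sim(s+\frac25,0),\ s\in[0,\frac15]\cup[\frac25,\frac35].
\end{array}
\]
We also make the identifications obtained from these by iterating the contractions
\[
\begin{array}{lll}
(0,y)\mapsto(0,\frac{1+y}5), & (1,y)\mapsto(1,\frac{3+y}5) & \text{on the vertical sides},\\[2pt]
(x,0)\mapsto(\frac{2-x}5,1), & (x,1)\mapsto(\frac{4-x}5,0) & \text{on the horizontal sides}.
\end{array}
\]
These are $F_0$, $F_4$, $F_1^{-1}$ and $F_3^{-1}$. Their images are exactly the fifths of the sides left free by the first identifications. Finally we identify $(\frac14,1)$ with $(\frac34,0)$.

The equivalence relation so generated is closed. Its classes have at most three points, except for the two \emph{corner classes}
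\[
 \{(0,0),(0,1),(0,\tfrac35),(\tfrac25,0)\},\qquad\{(1,0),(1,1),(1,\tfrac25),(\tfrac35,1)\}.
\]
No other class meets both a vertical and a horizontal side.

Attach a round disc to $R$ along the boundary, and draw in it the convex hulls of the classes. Each pair of glued segments gives a band of disjoint chords, and different bands do not cross. The rest of the disc consists of the hulls of the classes of the ends of these segments, the chord from $(\frac14,1)$ to $(\frac34,0)$, and the points $(0,\frac14)$ and $(1,\frac34)$. So the hulls, together with the points of $\interior R$, form a non-trivial upper semicontinuous decomposition of a sphere into non-separating continua. By Moore's Theorem \cite{Mo25} the quotient $R/{\sim}$ is a sphere. Let $p\colon R\to S^2$ be the projection.

By construction the maps $F_i$ and their inverses respect the relation, so they induce a homeomorphism $f$. It preserves the image of Lebesgue measure, hence $\Omega(f)=S^2$. Vertical segments project to stable continua and horizontal segments to unstable ones.

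We now prove \cwF-expansivity. Put
\begin{align*}
E&=p([0,1]\times\{0,1\}),& M&=p([0,1]\times\{\tfrac12\}),\\
E'&=p(\{0,1\}\times[0,1]),& M'&=p(\{\tfrac12\}\times[0,1]).
\end{align*}
Then $E\cap M=E'\cap M'=\emptyset$. Take $\epsilon$ less than the distance from $E$ to $M$ and less than the distance from $E'$ to $M'$. Let $C$ be an $\epsilon$-stable continuum, and let $I$ be the projection of $p^{-1}(C)$ to the $x$-axis. The compact set $I$ contains no interval. Otherwise a composition of $n$ maps $F_i$ would stretch a subinterval over $[0,1]$, and $f^n(C)$ would meet both $E'$ and $M'$.

If $C$ misses $E$, then $x \bmod 1$ is a continuous function on $C$, so it is constant. If $C$ meets $E$, then it misses $M$. Let $\hat E$ be $E$ with the two corner classes identified. Sliding each point vertically to the nearer horizontal side defines a continuous map $\psi\colon S^2\setminus M\to\hat E$. Outside a countable closed set, $\hat E$ is locally an arc obtained by gluing two horizontal segments. If $\psi(C)$ were non-trivial it would contain such an arc, and $I$ would contain an interval. Thus $\psi(C)$ is a point.

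In both cases $C$ lies in the image of finitely many vertical segments. Exchanging the coordinates, the same proof shows that an $\epsilon$-unstable continuum lies in the image of finitely many horizontal segments. The images of a vertical and a horizontal segment can meet only at the image of their intersection, at the images of their ends, and at the corner classes. Hence $f$ is \cwF-expansive.

Finally, the left side is folded at each of the points $F_0^n(0,\frac45)$, $n\geq0$. Near the image of such a point there are arbitrarily small stable and unstable arcs that meet twice. These infinitely many points belong to $\Sigma(f)$.
\end{proof}

We do not obtain a classification up to conjugacy. The following question remains open.

\begin{prob}
Can the singular set of a transitive \cwF-expansive surface homeomorphism be uncountable?
\end{prob}

\section{Small horseshoes versus expansivity}
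\label{secHorse}

In \S\ref{secBands} and \S\ref{secExp} we assume only cw-expansivity. The plaques may now fail to be locally connected, so we work with arcs in the quotient dendrites $T_D$.

\subsection{Bands}
\label{secBands}

The following notion is taken from \cite{ACCV1}, where these sets are called topological semi-horseshoes.

\begin{df}
An \emph{$\epsilon$-horseshoe} is a compact set $\Lambda$ such that $\diam f^n(\Lambda)\leq\epsilon$ for all $n\in\Z$ and, for some $N\geq1$, $f^N(\Lambda)=\Lambda$ and the full shift on two symbols is a factor of $f^N|_\Lambda$. We say that $f$ has \emph{arbitrarily small horseshoes} if it has an $\epsilon$-horseshoe for every $\epsilon>0$.
\end{df}

\begin{prop}
\label{propBands}
Assume that $f$ is cw-expansive and does not have arbitrarily small horseshoes. Then there is $\rho\in(0,\delta_0/10]$ such that for every $u$-minimal set $L$:
\begin{enumerate}
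\item each $x\in L$ lies on a $\rho$-straight unstable arc, which $x$ divides into two arcs of diameter $\rho$,
\item $L$ has a box.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\epsilon\in(0,c]$ for which there is no $\epsilon$-horseshoe. Take $\delta$ from Lemma \ref{lemKato} and put $\rho=\delta/10$. In this proof all discs have diameter at most $\delta$.

A \emph{band} is a pair $(D,\alpha)$, where $D$ is a disc and $\alpha\subset T_D$ is an arc such that the plaque $Z_t=\pi_D^{-1}(t)$ meets $L$ for all $t\in\alpha$. Bands exist, because the image in $T_D$ of a non-trivial unstable continuum in $L\cap D$ contains an arc. For a subarc $J\subset\alpha$, the set $Z_J=\pi_D^{-1}(J)$ is a continuum that is not stable. The numbers $\eta_n=\sup_{t\in\alpha}\diam f^n(Z_t)$ tend to $0$.

A \emph{limit of the band} is a continuum of diameter at most $2\rho$ of the form $\lim f^{n_j}(Z_{J_j})$, where $n_j\to\infty$ and the $J_j$ are subarcs or points of $\alpha$. These limits form a compact family. They lie in $L$, and they are unstable by Lemma \ref{lemKato}.

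\step{Step 1. Let $\alpha_0$ be an arc in the interior of $\alpha$, let $t_j\in\alpha_0$ and let $n_j\to\infty$. For large $j$ there are arcs $J_j^-,J_j^+\subset\alpha$, which end at $t_j$ and lie on opposite sides of it, such that $\diam f^{n_j}(Z_{J_j^\pm})\to\rho$.}

As $t$ moves from $t_j$ to an end of $\alpha$, the diameter of $f^{n_j}(Z_{[t_j,t]})$ is non-decreasing. It starts at a value at most $\eta_{n_j}$. Its jumps are at most $2\eta_{n_j}$, by upper semicontinuity and the connectedness of the sets $Z_J$. For large $j$ its final value exceeds $\delta$, by Lemma \ref{lemKato} applied to a fixed arc in each component of $\alpha\setminus\alpha_0$. This proves the claim.

\step{Step 2. A tight band.}

Suppose that $J\subset\alpha$ is an arc, $n\geq1$, and $f^n(Z_J)$ lies in a disc $D'$. Each $f^n(Z_t)$ lies in a single plaque of $D'$, so $f^n$ induces a continuous map $\varphi\colon J\to T_{D'}$. If $\varphi(J)$ contains an arc $\alpha'$, then $(D',\alpha')$ is a band, and we say that $J$ \emph{covers} it in time $n$. We call $(D,\alpha)$ \emph{tight} if all the maps $\varphi$ obtained in this way have connected fibers. We will show that a tight band exists.

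First, there is a finite list of bands such that every band has a subarc covering one of them. For each unstable continuum $K\subset L$ of diameter $\rho$, take a disc $D_K$ with $K$ in its interior. Take distinct points $a,b\in\pi_{D_K}(K)$ and an arc $\alpha_K$ in the interior of $[a,b]$. Every continuum close to $K$ projects onto a set containing $\alpha_K$. Finitely many of these neighborhoods cover the compact family of all such $K$. By Step 1, the corresponding bands $(D_K,\alpha_K)$ form the required list.

Now suppose that no band is tight. If $\varphi$ has a disconnected fiber, there are $t<t''<t'$ with $\varphi(t)=\varphi(t')\neq\varphi(t'')$. Then two disjoint subarcs of $J$ cover the same band. So each band in the list doubly covers a band, which in turn covers a band in the list. We obtain a cycle of bands
\[
 (D_0,\alpha^0),\ (D_1,\alpha^1),\ \dots,\ (D_m,\alpha^m)=(D_0,\alpha^0),
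\]
with arcs $J^i\subset\alpha^i$ covering the next band in time $n_i$, and with disjoint arcs $I_0,I_1\subset J^0$ that both cover $(D_1,\alpha^1)$ in time $n_0$.

Put $N=n_0+\dots+n_{m-1}$. Let $Y_0,\dots,Y_{N-1}$ be the sets $f^l(Z_{J^i})$, $0\leq l<n_i$, listed in the order of the cycle. By Lemma \ref{lemKato} they have diameter at most $\epsilon$. Define
\[
 \Lambda=\{x: f^l(x)\in Y_{l\bmod N}\text{ and }f^{lN}(x)\in Z_{I_0}\cup Z_{I_1}\text{ for all }l\in\Z\}.
\]
Each plaque of $\alpha^{i+1}$ contains the image of a plaque of $J^i$. For $i=0$, this plaque can be chosen in $I_0$ or in $I_1$, as we please. Going backwards along the cycle, every finite itinerary through the disjoint compact sets $Z_{I_0}$ and $Z_{I_1}$ is realized by an orbit segment following the sets $Y_l$. By compactness, every bi-infinite itinerary is realized in $\Lambda$. Thus $\Lambda$ is an $\epsilon$-horseshoe, a contradiction.

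\step{Step 3. The non-trivial limits of a tight band are $\rho$-straight arcs.}

Let $K=\lim f^{n_j}(Z_{J_j})$ be such a limit. Let $D'$ be the closed ball of radius $4\rho$ about a point of $K$, and write $\pi=\pi_{D'}$. For large $j$ the maps $\varphi_j\colon J_j\to T_{D'}$ are defined. By tightness, $\varphi_j([t,t'])=[\varphi_j(t),\varphi_j(t')]$ for all $t,t'\in J_j$.

Given $x,y\in K$, choose $t_j,t_j'\in J_j$ with $f^{n_j}(Z_{t_j})\to x$ and $f^{n_j}(Z_{t_j'})\to y$. Along a subsequence, $f^{n_j}(Z_{[t_j,t_j']})$ converges to a continuum $K_{xy}\subset K$ that contains $x$ and $y$, and
\[
 \pi(K_{xy})=[\pi(x),\pi(y)].
\]
If $\pi(x)=\pi(y)$, then $K_{xy}$ is both stable and unstable, so $x=y$. Hence $\pi$ is injective on $K$. Taking the ends of $J_j$ for $t_j$ and $t_j'$ shows that $K$ is an arc. In general, $K_{xy}$ is its subarc from $x$ to $y$. A stable continuum of diameter at most $\rho$ that meets $K$ lies in one plaque of $D'$, so $K$ is $\rho$-straight.

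The description of the subarcs also shows that each subarc of $f^n(K)$ of diameter at most $2\rho$ is again a limit of the band.

\step{Step 4. Conclusion.}

Fix a tight band and an arc $\alpha_0$ in the interior of $\alpha$. The set $\omega(Z_{\alpha_0})\subset L$ is compact and invariant. It contains a non-trivial unstable continuum, by Step 1 applied to the band $(D,\alpha_0)$. So it equals $L$. Thus each $x\in L$ is a limit of sets $f^{n_j}(Z_{t_j})$ with $t_j\in\alpha_0$ and $n_j\to\infty$. Applying Step 3 to the arcs $J_j^-\cup J_j^+$ of Step 1 gives item 1.

For item 2, take $k$ disjoint subarcs of a non-trivial limit and iterate them. By (P4) and Step 3 we obtain $k$ disjoint limits of diameter $\rho$. The compact family of limits of diameter $\rho$ is covered by finitely many of the neighborhoods given by Corollary \ref{corStraight} with $r=\rho$. For large $k$, one of them contains three of our arcs. Hence $L$ has a box.
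\end{proof}

\subsection{Expansivity}
\label{secExp}

\begin{thm}
\label{thmDich}
Let $f$ be a cw-expansive homeomorphism of a closed connected surface such that $\Omega(f)$ has interior points. Then either $f$ is expansive or it has arbitrarily small horseshoes.
\end{thm}

\begin{proof}
Assume that $f$ does not have arbitrarily small horseshoes. Then neither does $f^{-1}$. By Propositions \ref{propBands} and \ref{propRec}, $S$ is $u$-minimal, so item 1 of Proposition \ref{propBands} holds at every point of $S$. By \cite[Theorem 6.8.5]{Ar} it suffices to prove that $f$ is cw1-expansive.

Suppose that a stable continuum $A$ and an unstable continuum $B$, both of diameter at most $\rho/10$, have two common points. Let $z$ be one of them. The set $A\cap B$ contains no non-trivial continuum, so it is disconnected. By Janiszewski's Theorem \cite[p.~506]{Kur}, the complement of $A\cup B$ has a component $G$ contained in the closed ball of radius $\rho/10$ about $z$.

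Leaves are meagre, so there is $x\in G\setminus(\W^s(z)\cup\W^u(z))$. Both halves of the $\rho$-straight arc through $x$ leave $G$. They cannot meet $B$, because $x\notin\W^u(z)$. So both meet $A$, and at different points, because $x\notin A$. This contradicts straightness.
\end{proof}

Consider the dynamical balls
\[
 \Gamma_\epsilon(x)=\{y:\operatorname{dist}(f^n(x),f^n(y))\leq\epsilon\text{ for all }n\in\Z\}.
\]
Recall that $f$ is \emph{$N$-expansive}, \emph{countably expansive} or \emph{entropy expansive} if, for some $\epsilon>0$, all these sets have at most $N$ points, are countable, or have zero topological entropy, respectively. Expansivity is the case $N=1$.

\begin{cor}
\label{corEquiv}
Let $f$ be a homeomorphism of a closed connected surface such that $\Omega(f)$ has interior points. The following are equivalent:
\begin{enumerate}
\item $f$ is expansive,
\item $f$ is $N$-expansive for some $N$,
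\item $f$ is countably expansive,
\item $f$ is cw-expansive and entropy expansive,
\item $f$ is conjugate to a pseudo-Anosov map without 1-prongs.
\end{enumerate}
\end{cor}

\begin{proof}
Items 1 and 5 are equivalent by \cite{Hi,L}. Clearly 1 implies 2 and 4, and 2 implies 3. Countable expansivity implies cw-expansivity. An $\epsilon$-horseshoe is an uncountable set of positive entropy contained in some $\Gamma_\epsilon(x)$. So each of 3 and 4 implies 1, by Theorem \ref{thmDich}.
\end{proof}

\begin{rmk}
The hypothesis on $\Omega(f)$ cannot be dropped. There are $2$-expansive surface homeomorphisms with wandering points that are not expansive \cite{APV}. Corollary \ref{corEquiv} says that the non-wandering set of every such example is nowhere dense.
\end{rmk}

\subsection{Cw1-expansivity on Peano continua}

The proof of Theorem \ref{thmDich} used that cw1-expansivity implies expansivity on surfaces. This fails on Peano continua, that is, on locally connected continua. We modify \cite[Example 5.3.2]{Ar}, a sequence of tori glued at one point, by adding enough gluings to make the space locally connected.

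\begin{exa}
Let $A$ be a linear Anosov map of $T^2$. Choose distinct periodic orbits $O_k$, of periods $n_k\geq2$, converging to $T^2$. Take primes $q_k\equiv-1\pmod{n_k}$. Regard the field $G_k$ with $q_k^2$ elements as a plane over its prime field. Its multiplicative group acts cyclically and transitively on the $q_k+1$ lines through $0$. So there are $a_k\in G_k\setminus\{0\}$ and distinct lines $\ell_p$, $p\in O_k$, with $\ell_{A(p)}=a_k\ell_p$.

Let $G$ be the union of the planes $G_k$ with their zeros identified. Put $|0|=0$ and $|v|=1/k$ for $v\in G_k\setminus\{0\}$. Define the distance between distinct points $v,v'$ as $\max(|v|,|v'|)$. Then $G$ is compact, and multiplication by $a_k$ on each $G_k$ defines an isometry $g$. In $T^2\times G$ identify $(p,v)$ with $(p,v')$ whenever $p\in O_k$, $v,v'\in G_k$ and $v-v'\in\ell_p$. The relation is closed, so the quotient $X$ is a compact metrizable space. The map $A\times g$ induces a homeomorphism $f$ of $X$.

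The space $X$ is a Peano continuum. Any two of the lines $\ell_p$, $p\in O_k$, span $G_k$. Passing through two points of $O_k$ near $x$, we can therefore join $(x,v)$, $v\in G_k$, to $T^2\times\{0\}$ by a path whose diameter tends to $0$ as $k\to\infty$. Hence all points of $X$ are joined by uniformly small paths to a connected finite union of tori. It follows that $X$ is a continuum with finite covers by arbitrarily small connected sets. By Sierpi\'nski's criterion \cite[Chapter VIII]{Nadler} it is locally connected.

The map $f$ is not expansive. For non-periodic $x$ and $v\neq0$, the points $(x,v)$ and $(x,0)$ are distinct, and their orbits are uniformly close when $|v|$ is small.

However, $f$ is cw1-expansive. For small $\epsilon$, an $\epsilon$-stable continuum of $X$ projects into a short stable segment $\sigma^s$ of $A$, which contains at most one periodic point. If $\sigma^s$ contains a point $p\in O_k$, the continuum lies in the image of $\sigma^s\times E^s$, where $E^s$ is a coset of $\ell_p$ or a single point outside $G_k$. Otherwise the same holds with $E^s$ a single point. An $\epsilon$-unstable continuum similarly lies in the image of $\sigma^u\times E^u$. The two segments meet in at most one point $z$. If $z$ belongs to some $O_k$, then $\{z\}\times E^s$ is a single point of $X$. If not, $E^s$ and $E^u$ are points or cosets of different lines, so they share at most one point. In both cases the two continua meet in at most one point.
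\end{exa}

\begin{thebibliography}{99}

\bibitem{ACOS} R. Arruda, B. Carvalho, P. Oprocha, A. Sarmiento, \emph{Continuum-wise hyperbolicity is exactly the pseudo-Anosov dynamics with spine singularities}, arXiv:2606.11943 (2026).

\bibitem{ACS} R. Arruda, B. Carvalho, A. Sarmiento, \emph{Continuum-wise hyperbolic homeomorphisms on surfaces}, arXiv:2305.09023.

\bibitem{Ar} A. Artigue, \emph{Dendritations of surfaces}, Ergodic Theory Dynam. Systems 38 (2018). Statements are numbered as in arXiv:1801.08783.

\bibitem{ABP} A. Artigue, J. Brum, R. Potrie, \emph{Local product structure for expansive homeomorphisms}, Topology Appl. 156 (2009), arXiv:0805.1493.

\bibitem{ACCV1} A. Artigue, B. Carvalho, W. Cordeiro, J. Vieitez, \emph{Beyond topological hyperbolicity: the L-shadowing property}, J. Differential Equations 268 (2020), arXiv:1902.07578.

\bibitem{ACCV2} A. Artigue, B. Carvalho, W. Cordeiro, J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, Proc. Amer. Math. Soc. 150 (2022), arXiv:1906.08831.

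\bibitem{APV} A. Artigue, M. J. Pacifico, J. L. Vieitez, \emph{$N$-expansive homeomorphisms on surfaces}, Commun. Contemp. Math. 19 (2017), arXiv:1311.5505.

\bibitem{BOT} A. Blokh, L. Oversteegen, E. D. Tymchatyn, \emph{On almost one-to-one maps}, Trans. Amer. Math. Soc. 358 (2006), 5003--5014.

\bibitem{CH} A. de Carvalho, T. Hall, \emph{Unimodal generalized pseudo-Anosov maps}, Geom. Topol. 8 (2004), 1127--1188.

\bibitem{Hi} K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. 27 (1990), 117--162.

\bibitem{Ka93} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. 45 (1993), 576--598.

\bibitem{Ka2} H. Kato, \emph{Concerning continuum-wise fully expansive homeomorphisms of continua}, Topology Appl. 53 (1993), 239--258.

\bibitem{Kur} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{L} J. Lewowicz, \emph{Expansive homeomorphisms of surfaces}, Bol. Soc. Bras. Mat. 20 (1989), 113--133.

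\bibitem{Ma} R. Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. 252 (1979), 313--319.

\bibitem{Mo25} R. L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925), 416--428.

\bibitem{Mo28} R. L. Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Natl. Acad. Sci. USA 14 (1928), 85--88.

\bibitem{Nadler} S. B. Nadler Jr., \emph{Continuum Theory}, Marcel Dekker, 1992.

\end{thebibliography}
\end{document}
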